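# A short proof of the smooth Oka principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berwick-Evans, Boavida de Brito and Pavlov proved that the concordance construction $\mathbf BF$ of an $\infty$-sheaf $F$ on manifolds is again an $\infty$-sheaf, and hence is represented by a space. We give a short proof. Using a partition of unity and the Yoneda lemma, we exhibit $\mathbf BF$ as a homotopy retract of the $\infty$-sheaf of maps into a polyhedron. The argument needs no triangulations of manifolds, no smooth horn filling, and no theorem on commuting realization with homotopy limits. It treats compact and noncompact manifolds together.

## 1. Introduction

Let $\mathsf{Man}$ be the category of smooth manifolds without boundary and smooth maps. A simplicial presheaf $F$ on $\mathsf{Man}$ is an *$\infty$-sheaf* if, for every open cover $\{U_i\}$ of a manifold $M$, the map

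$$F(M)\longrightarrow \operatorname*{holim}_{[n]\in\Delta}\ \prod_{i_0,\dots,i_n}F(U_{i_0}\cap\dots\cap U_{i_n}) \tag{1}$$

is a weak equivalence. Here the products are homotopy products. Put $\mathbb A^k=\{x\in\mathbb R^{k+1}:\sum x_i=1\}$, and define

$$\mathbf BF(M)=\operatorname{diag}\bigl([k]\mapsto F(M\times\mathbb A^k)\bigr),\qquad \Pi F=\mathbf BF(*).$$

We identify a manifold $M$ with the presheaf it represents. Then $\Pi M$ is the simplicial set of smooth maps $\mathbb A^k\to M$. It is naturally weakly equivalent to $\operatorname{Sing}M$, as we reprove in Lemma 4.

Choose a weak equivalence $\Pi F\to K$ with $K$ a Kan complex. This $K$ is the *classifying space* of $F$. The simplicial map $\mathbf BF(M)\times\Pi M\to\Pi F\to K$ given by $(s,g)\mapsto(g,\mathrm{id})^*s$ is adjoint to the *evaluation map*

$$\mathrm{ev}\colon \mathbf BF(M)\longrightarrow \operatorname{Map}(\Pi M,K)\simeq\operatorname{Map}(\operatorname{Sing}M,K),$$

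which is natural in $M$.

**Theorem** ([BBP, Theorems 1.1 and 1.2]). *Let $F$ be an $\infty$-sheaf on $\mathsf{Man}$. Then $\mathbf BF$ is an $\infty$-sheaf, and $\mathrm{ev}$ is a weak equivalence for every manifold $M$.*

### Previous work

Madsen and Weiss [MW, Appendix A] proved the statement on $\pi_0$ for sheaves of sets. Bunke, Nikolaus and Völkl [BNV, §7] proved a version for sheaves of spectra and compact manifolds.

The full theorem is due to Berwick-Evans, Boavida de Brito and Pavlov. Their proof occupies §§3–5 and the appendix of [BBP], about thirty pages. It introduces weak Kan fibrations of simplicial spaces and shows that realization preserves homotopy pullbacks along them. It verifies the weak Kan condition using smooth deformations of subdivided simplices. It then checks descent separately for covers by two open sets and for infinite disjoint unions.

Clough [C, Theorem B and §7.2] gave a second proof, which also covers many infinite-dimensional manifolds, not considered here. It uses homotopical calculi built from test categories, a class of "squishy fibrations", Kihara's smooth simplices, and a nerve argument of Segal and tom Dieck.

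Pavlov proved an analogue for topological spaces [P1], and model-categorical refinements with more general coefficients [P2]. The name "smooth Oka principle" is due to Sati and Schreiber [SS].

### What is new

The contribution of this paper is the proof. Both [BBP] and [C] construct a class of fibrations in order to commute realization with certain homotopy pullbacks. We replace that theory by two statements, neither of which assumes descent. Write $aX$ for the ordinary sheafification of a presheaf of sets $X$, and $F_k$ for the presheaf of $k$-simplices of $F$.

**Proposition A.** *For every presheaf of sets $X$, the map $\mathbf BX\to\mathbf B(aX)$ factors through an $\infty$-sheaf in the objectwise homotopy category of simplicial presheaves.*

**Proposition B.** *If $F$ is an injectively fibrant simplicial presheaf, then $\mathbf B(F_0)\to\mathbf BF$ is an objectwise weak equivalence.*

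If $F$ is an injectively fibrant $\infty$-sheaf, then $F_0\to F$ factors up to homotopy through $aF_0$. The two propositions then make $\mathbf BF$ a homotopy retract of an $\infty$-sheaf, and the theorem follows.

To my knowledge, this retract argument and this reduction to presheaves of sets are new as a route to the theorem. The ingredients have precedents:

- Lemmas 1(a), 1(b) and 2(a) go back to Morel–Voevodsky [MV] and Dugger [D]. They also underlie the passage from descent to representability in [BBP, §2].
- Lemma 4 is a form of classical smooth approximation.
- Labelling vertices by integers and mapping to a nerve by a partition of unity are devices from Segal [S].
- Proposition B adapts the observation that the rows of a Reedy fibrant bisimplicial set are all equivalent [JT, Proposition 2.8].

We prove all the lemmas below, and use no result of [BBP], [C] or [MW].

## 2. Conventions and standard facts

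Manifolds are Hausdorff, second countable and finite-dimensional, and we replace $\mathsf{Man}$ by an equivalent small category. The remark after Lemma 4 covers more liberal conventions.

**We delete the empty manifold from $\mathsf{Man}$**, and omit empty intersections from (1). This changes nothing in the theorem, since an $\infty$-sheaf has $\mathbf BF(\varnothing)=F(\varnothing)\simeq *$.

Unless qualified, *presheaf* means simplicial presheaf. An *equivalence* is an objectwise weak equivalence, and $\mathsf{Ho}$ is the category of presheaves with the equivalences inverted. A map $f$ is a *$\mathbf B$-equivalence* if $\mathbf Bf$ is an equivalence. Between functors, $\simeq$ denotes a zigzag of natural weak equivalences. We write $\Delta[k]$ for the simplicial simplex and $\Delta^k$ for the topological one.

From differential topology we use partitions of unity, the approximation of continuous $\mathbb R^n$-valued functions by smooth ones, and the fact that every manifold is a smooth retract of an open subset of some $\mathbb R^n$ [L, Chapters 2 and 6]. We also use that manifolds have the homotopy type of CW complexes. From homotopy theory we use the following general facts.

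**(S1)** A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals [GJ, IV.1.7]. Hence $\mathbf B$ preserves equivalences. The formula $\mathbf BF(M)_k=F_k(M\times\mathbb A^k)$ shows that $\mathbf B$ also commutes with finite products and with objectwise Bousfield–Kan homotopy colimits.

**(S2)** For every open cover $\{U_i\}$ of $M$, the map
$$\operatorname*{hocolim}_{[n]\in\Delta^{\rm op}}\coprod_{i_0,\dots,i_n}\operatorname{Sing}(U_{i_0}\cap\dots\cap U_{i_n})\to\operatorname{Sing}M$$
is a weak equivalence [S, §4], [DI, Theorem 1.1]. Hence $\operatorname{Map}(\operatorname{Sing}-,K)$ is an $\infty$-sheaf for every Kan complex $K$.

**(S3)** A functor $u$ induces a weak equivalence of nerves if every comma category $u/c$ is weakly contractible [Q, Theorem A]. For a simplicial set $L$, the nerve of its category of simplices $\Delta/L$ is naturally weakly equivalent to $L$ [Hi, Theorem 18.9.3].

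**(S4)** Every presheaf admits an equivalence to an *injectively fibrant* one [He]. Injective fibrancy of $F$ means that maps into $F$ extend along every monomorphism that is an equivalence.

**(S5)** If $X$ is a presheaf of sets and $F$ is an $\infty$-sheaf, then every map $X\to F$ factors in $\mathsf{Ho}$ through $X\to aX$. Indeed, on any site, $X\to aX$ is a weak equivalence in the Čech localization [DHI, Proposition A.2], whose local objects are the $\infty$-sheaves.

Fix a smooth function $\lambda\colon\mathbb R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$.

## 3. Elementary lemmas

A *smooth homotopy* between two maps $F\to G$ is a map of presheaves $F\times\mathbb R\to G$ that restricts to them at $0$ and $1$. Smooth homotopy equivalences are defined accordingly. Call a presheaf $G$ *invariant* if $G(*)\to G(U)$ is a weak equivalence for every convex open subset $U$ of a Euclidean space.

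**Lemma 1.**

(a) *A smooth homotopy equivalence is a $\mathbf B$-equivalence.*

(b) *$\mathbf BF$ is invariant for every presheaf $F$.*

(c) *If every degeneracy map $F_0\to F_k$ is a smooth homotopy equivalence, then $F_0\to F$ is a $\mathbf B$-equivalence.*

*Proof.* (a) A smooth homotopy induces a map $\mathbf BF(M)\times\mathbf B\mathbb R(M)\to\mathbf BG(M)$. The projection $M\times\mathbb A^1\to\mathbb A^1\cong\mathbb R$ is an edge of $\mathbf B\mathbb R(M)$ from $0$ to $1$. So $\mathbf B$ turns smooth homotopies into simplicial homotopies.

(b) We may assume $0\in U$. Put $F^U=F(U\times-)$, so that $\mathbf BF(U)=\Pi(F^U)$. Restriction to $0$ is a retraction of $F\to F^U$. It is also a smooth homotopy inverse. The homotopy sends $s\in F(U\times M)$ and $t\colon M\to\mathbb R$ to the pullback of $s$ along $(x,m)\mapsto(\lambda(t(m))x,m)$. Now apply (a).

(c) The simplicial set $\mathbf BF(M)$ is the diagonal of $[k]\mapsto\mathbf B(F_k)(M)$. Apply (a) and (S1). ∎

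**Lemma 2.**

(a) *A map of invariant $\infty$-sheaves is an equivalence if it is a weak equivalence at the point.*

(b) *Let $T,T'\colon\mathsf{Man}\to\mathsf{sSet}$ be covariant functors with $T\simeq\operatorname{Sing}\simeq T'$. Then every natural transformation $T\to T'$ is a weak equivalence at every manifold.*

*Proof.* In either case, call a manifold *good* if the map is a weak equivalence there. Convex open sets are good: in (a) by invariance, and in (b) because both values are weakly contractible. If $M$ has an open cover whose nonempty finite intersections are all good, then $M$ is good. This follows from (1) in case (a) and from (S2) in case (b).

Covering by balls shows that all open subsets of Euclidean spaces are good. Covering by charts then shows that all manifolds are good. ∎

The next lemma says that $\mathbf B$ does not notice a choice made from a nonempty convex set.

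**Lemma 3.** *Let $Z\to X$ be an objectwise surjective map of presheaves of sets. If the two projections $Z\times_XZ\to Z$ are smoothly homotopic over $X$, then $Z\to X$ is a $\mathbf B$-equivalence.*

*Proof.* Let $\check Z$ be the Čech nerve, with $\check Z_k=Z\times_X\dots\times_XZ$ ($k+1$ factors). The fibre of $\check Z(M)\to X(M)$ over any element is the nerve of a nonempty groupoid with exactly one arrow between any two objects. So $\check Z\to X$ is an equivalence.

Let $\mu(z,z',t)$ be the given homotopy from $z$ to $z'$. The degeneracy $Z=\check Z_0\to\check Z_k$ is the diagonal. The first projection is a retraction of it, and is a smooth homotopy inverse by
$$(z_0,\dots,z_k,t)\longmapsto\bigl(\mu(z_0,z_0,t),\dots,\mu(z_0,z_k,t)\bigr).$$
Thus $Z\to\check Z$ is a $\mathbf B$-equivalence by Lemma 1(c). ∎

In our applications, the fibres of $Z(M)\to X(M)$ consist of vector-valued functions on $M$, and the homotopy is

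$$\mu(z,z',t)=(1-\lambda\circ t)\,z+(\lambda\circ t)\,z'. \tag{2}$$

For a topological space $Y$, let $C_Y(M)$ be the *set* of continuous maps $M\to Y$.

**Lemma 4.**

(a) *$\mathbf BC_Y\simeq\operatorname{Map}(\operatorname{Sing}-,\operatorname{Sing}Y)$, naturally in $Y$. In particular, $\mathbf BC_Y$ is an $\infty$-sheaf and $\Pi C_Y\simeq\operatorname{Sing}Y$.*

(b) *For a manifold $N$, the inclusion $N\to C_N$ is a $\mathbf B$-equivalence. In particular, $\mathbf BN$ is an $\infty$-sheaf, and $\Pi N\simeq\operatorname{Sing}N$ naturally in $N$.*

*Proof.* (a) Let $G$ be the presheaf whose $k$-simplices over $M$ are the continuous maps $M\times\Delta^k\to Y$. The homotopy equivalence $|\operatorname{Sing}M|\to M$ induces an equivalence $G\to\operatorname{Map}(\operatorname{Sing}-,\operatorname{Sing}Y)$. In particular each map $G(M)\to G(M\times\mathbb A^k)$ is a weak equivalence, so $G\to\mathbf BG$ is an equivalence by (S1).

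Contracting $\Delta^k$ linearly to a vertex, with parameter $\lambda\circ t$, shows that $G_0\to G_k$ is a smooth homotopy equivalence. Since $G_0=C_Y$, Lemma 1(c) shows that $\mathbf BC_Y\to\mathbf BG$ is an equivalence.

(b) The inclusion is natural in $N$, and $\mathbf B$-equivalences are closed under retracts. So we may assume that $N$ is open in $\mathbb R^n$. Put
$$W=\{(x,y)\in\mathbb R^n\times\mathbb R^n:\ |x-y|<|x-z|\text{ for all }z\in\mathbb R^n\setminus N\}.$$
This set lies in $N\times N$ and contains the diagonal of $N$. It is convex in each variable separately: for fixed $x$ it is an intersection of balls, and for fixed $y\in N$ it is an intersection of half-spaces.

Let $Z(M)$ be the set of maps $(f,g)\colon M\to W$ with $f$ continuous and $g$ smooth. The projection $Z\to N$ has the section $g\mapsto(g,g)$. The projection $Z\to C_N$ is objectwise surjective, because $f$ can be smoothly approximated to within the positive continuous function $\min\{1,\operatorname{dist}(f,\mathbb R^n\setminus N)\}$.

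By Lemma 3 and (2), both projections are $\mathbf B$-equivalences. Hence so is the section $N\to Z$, and so is the composite $N\to Z\to C_N$. ∎

*Remark.* One may also allow paracompact manifolds with uncountably many components (up to a fixed cardinal), or with components of unbounded dimension. Such a manifold is a smooth retract of a disjoint union of open subsets of Euclidean spaces. In (b), use the disjoint union of the corresponding sets $W$. Nothing else in the paper changes.

## 4. Proof of Proposition A

Let $X$ be a presheaf of sets. We construct a polyhedron $Y(X)$, a presheaf of sets $EX$, and maps
$$C_{Y(X)}\xleftarrow{\ \pi\ }EX\xrightarrow{\ \varepsilon\ }aX,$$
all functorial in $X$.

### The polyhedron

For a nonempty finite set $S\subset\mathbb N$, put
$$\mathbb A^S=\Bigl\{x\in\mathbb R^{\mathbb N}:\ x_i=0\text{ for }i\notin S,\ \sum x_i=1\Bigr\}.$$
Let $P(X)$ be the poset of pairs $(S,\sigma)$ with $\sigma\in X(\mathbb A^S)$, where $(S,\sigma)\le(T,\tau)$ means that $S\subset T$ and $\tau$ restricts to $\sigma$. Let $Y(X)$ be the geometric realization of the nerve of $P(X)$.

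**Lemma 5.** *$\operatorname{Sing}Y(X)\simeq\Pi X$, naturally in $X$.*

*Proof.* The order on $S$ identifies $\mathbb A^S$ with $\mathbb A^{|S|-1}$. This defines a functor $u\colon P(X)\to\Delta/\Pi X$, natural in $X$. By (S3), it suffices to show that $u/\tau$ is weakly contractible for each $n$-simplex $\tau$ of $\Pi X$.

This comma category is the poset $Q$ of pairs $(S,\alpha)$, with $\alpha\colon S\to[n]$ weakly increasing, ordered by extension. (The section $\sigma=\alpha^*\tau$ is determined by $\alpha$.) For $j\ge1$, let $Q_j\subset Q$ consist of the pairs with $\max S<j$. Extending $\alpha$ by $j\mapsto n$ defines an order-preserving map $c\colon Q_j\to Q$ with
$$q\ \le\ c(q)\ \ge\ (\{j\},\,j\mapsto n).$$
So the inclusion $Q_j\to Q$ is null-homotopic. Every finite subcomplex of the nerve of $Q$ lies in the nerve of some $Q_j$, and $Q$ is nonempty. Hence $Q$ is weakly contractible. ∎

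### The presheaf $EX$

For $y\in Y(X)$, let $p(y)\in P(X)$ be the largest vertex of the open simplex containing $y$. The function $p$ is natural in $X$. We have $p(y')\ge p(y)$ for all $y'$ in the open star of the vertex $p(y)$, and this star is a neighbourhood of $y$.

Given a continuous map $f\colon M\to Y(X)$, write $p(f(m))=(S_m,\sigma_m)$. Then

$$(S_m,\sigma_m)\le(S_{m'},\sigma_{m'})\quad\text{for all $m'$ near $m$.} \tag{3}$$

Define $EX(M)$ to be the set of pairs $(f,\varphi)$, where

- $f\colon M\to Y(X)$ is continuous, and
- $\varphi\colon M\to\mathbb R^{\mathbb N}$ maps some neighbourhood of each point $m$ smoothly into $\mathbb A^{S_m}$.

Precomposition makes $EX$ a presheaf of sets, functorial in $X$. Put $\pi(f,\varphi)=f$.

**Lemma 6.** *The map $\pi$ is a $\mathbf B$-equivalence. Hence $\mathbf B(EX)$ is an $\infty$-sheaf, and $\Pi(EX)\simeq\Pi X$ naturally in $X$.*

*Proof.* Fix $f$. By (3), the sets $U_i=\{m:i\in S_m\}$, for $i\in\mathbb N$, form an open cover of $M$. Choose a smooth partition of unity $\varphi=(\varphi_i)$ whose supports are locally finite and satisfy $\operatorname{supp}\varphi_i\subset U_i$. For each $m$, the set $\bigcup_{i\notin S_m}\operatorname{supp}\varphi_i$ is closed and misses $m$, and $\varphi$ maps its complement smoothly into $\mathbb A^{S_m}$. So $(f,\varphi)\in EX(M)$, and $\pi$ is objectwise surjective.

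Each $\mathbb A^{S_m}$ is an affine space, so the condition on $\varphi$ is preserved by the homotopy (2). Thus Lemma 3 applies. The remaining claims follow from Lemmas 4(a) and 5. ∎

### The map $\varepsilon$

Let $(f,\varphi)\in EX(M)$. For each $m$, choose an open neighbourhood $V_m$ on which (3) holds and which $\varphi$ maps smoothly into $\mathbb A^{S_m}$. Put
$$s_m=(\varphi|_{V_m})^*\sigma_m\in X(V_m).$$
If $m'\in V_m$, then $\sigma_{m'}$ restricts to $\sigma_m$, so $s_m=s_{m'}$ on $V_m\cap V_{m'}$. It follows that any two of these sections agree near each point $m'$ of their common domain, since both agree there with $s_{m'}$. Their images in $aX$ therefore glue to a section $\varepsilon(f,\varphi)\in aX(M)$.

This is the unique section that equals $\varphi^*\sigma_m$ near $m$ for every $m$. By uniqueness, it is independent of the choice of the $V_m$, and natural in both $M$ and $X$. We have defined a natural map $\varepsilon_X\colon EX\to aX$.

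**Lemma 7.** *For every manifold $N$, the map $\varepsilon_N\colon EN\to aN=N$ is a $\mathbf B$-equivalence.*

*Proof.* By Lemmas 6 and 4(b), the functors $N\mapsto\Pi(EN)$ and $N\mapsto\Pi N$ are both naturally weakly equivalent to $\operatorname{Sing}$. By Lemma 2(b), the natural map $\Pi\varepsilon_N$ is a weak equivalence.

The presheaves $\mathbf B(EN)$ and $\mathbf BN$ are $\infty$-sheaves by Lemmas 6 and 4(b), and they are invariant by Lemma 1(b). So $\mathbf B\varepsilon_N$ is an equivalence by Lemma 2(a). ∎

### The factorization

Consider the category of pairs $(N,s)$, with $N$ a manifold and $s\colon N\to X$ a map of presheaves. Naturality of $\varepsilon$ gives a strictly commutative diagram

$$\begin{array}{ccccc}
\operatorname*{hocolim}\limits_{(N,s)}EN & & \xrightarrow{\qquad\qquad} & & EX\\[4pt]
{\scriptstyle e}\big\downarrow & & & & \big\downarrow{\scriptstyle\varepsilon_X}\\[4pt]
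\operatorname*{hocolim}\limits_{(N,s)}N & \xrightarrow{\ q\ } & X & \longrightarrow & aX,
\end{array}$$

where $e$ is induced by the maps $\varepsilon_N$.

The map $q$ is an equivalence. Indeed, its source evaluated at $M$ is the nerve of the category of triples $(N,s,g\colon M\to N)$. This category is a disjoint union of subcategories indexed by $x=s\circ g\in X(M)$, and the one indexed by $x$ has the initial object $(M,x,\mathrm{id})$.

The map $e$ is a $\mathbf B$-equivalence, by Lemma 7 and because $\mathbf B$ commutes with homotopy colimits (S1).

Apply $\mathbf B$ to the diagram and invert $\mathbf B(q\circ e)$ in $\mathsf{Ho}$. This factors the canonical map $\mathbf BX\to\mathbf B(aX)$ as
$$\mathbf BX\longrightarrow\mathbf B(EX)\longrightarrow\mathbf B(aX).$$
The middle term is an $\infty$-sheaf by Lemma 6. This proves Proposition A. ∎

## 5. Proof of Proposition B

Let $F$ be injectively fibrant. Let $d\colon F_0\to F_k$ be the degeneracy and $v\colon F_k\to F_0$ the initial vertex map, so that $vd=\mathrm{id}$. By Lemma 1(c), it suffices to find a smooth homotopy from $dv$ to the identity of $F_k$.

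Put $Z=F_k\times\mathbb R$ and $Z'=F_k\times\{0,1\}\subset Z$. Since our manifolds are nonempty, the constant functions $0$ and $1$ are always distinct, so $Z'$ is a disjoint union of two copies of $F_k$. Let $h\colon Z'\to F_k$ be $dv$ on the first copy and the identity on the second. We must extend $h$ to $Z$.

Maps $Z\to F_k$ correspond to maps $Z\times\Delta[k]\to F$, and likewise for $Z'$. Composing with $v$ corresponds to restricting to the initial vertex $\Delta[0]\subset\Delta[k]$. Since $vdv=v$, the map $vh$ is the restriction of $v\circ\mathrm{pr}_1\colon Z\to F_0$. So $h$ and $v\circ\mathrm{pr}_1$ together define a map
$$(Z'\times\Delta[k])\cup(Z\times\Delta[0])\longrightarrow F.$$

The inclusion of its source into $Z\times\Delta[k]$ is an equivalence: over each manifold, it is a disjoint union of copies of the identity of $\Delta[k]$ and of $\Delta[0]\subset\Delta[k]$. By injective fibrancy, the map extends to $Z\times\Delta[k]$. This gives the required extension of $h$. ∎

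## 6. Proof of the theorem

**Descent.** By (S1) and (S4), we may assume that the $\infty$-sheaf $F$ is injectively fibrant. By (S5), the inclusion $F_0\to F$ factors in $\mathsf{Ho}$ through $aF_0$. This is the only use of descent for $F$. By Proposition A, the map $\mathbf B(F_0)\to\mathbf BF$ therefore factors in $\mathsf{Ho}$ as
$$\mathbf B(F_0)\longrightarrow\mathbf B(EF_0)\longrightarrow\mathbf B(aF_0)\longrightarrow\mathbf BF.$$
By Proposition B, this composite is an isomorphism. Thus $\mathbf BF$ is a retract in $\mathsf{Ho}$ of the $\infty$-sheaf $\mathbf B(EF_0)$.

For a fixed open cover, (1) is a natural transformation between functors of $F$ that preserve equivalences. So, in the homotopy category of simplicial sets, the map (1) for $\mathbf BF$ is a retract of the map (1) for $\mathbf B(EF_0)$. A retract of an isomorphism is an isomorphism. Hence $\mathbf BF$ is an $\infty$-sheaf.

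**Representability.** Consider $\mathrm{ev}\colon\mathbf BF\to\operatorname{Map}(\Pi(-),K)$. Its source is an $\infty$-sheaf by what we have just proved, and is invariant by Lemma 1(b). Its target is an invariant $\infty$-sheaf by Lemma 4(b) and (S2). At the point, $\mathrm{ev}$ is the chosen weak equivalence $\Pi F\to K$. By Lemma 2(a), it is a weak equivalence for every manifold $M$. ∎
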